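\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Zpbar}{\overline{\mathbb{Z}}_p}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\uA}{\underline{A}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\Ap}{\A_{F,\f}^{(p)}}
\newcommand{\Gp}{G^{(p)}}
\newcommand{\km}{{\vec{k},\vec{m}}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\GL}{GL}
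\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Galois representations via a supersingular point]{Galois representations for mod $p$ Hilbert modular forms via a supersingular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diamond and Sasaki attach a two-dimensional Galois representation to every mod $p$ Hilbert modular eigenform, with no hypothesis on the weight or on the ramification of $p$ in the totally real field. We give a short proof of their theorem. We observe that the truncated Taylor expansions of the Hecke translates of a form, taken at one supersingular point, constitute a form of parallel weight two on a totally definite quaternion algebra. The proof uses no Hasse invariants, ampleness, cohomological vanishing or non-algebraic automorphic forms. It does not distinguish cusp forms from other forms, or fields of even degree from those of odd degree.
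\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $F\neq\QQ$ be a totally real field and $p$ a prime. A mod $p$ Hilbert modular form of weight $(\km)$ is a section of an automorphic line bundle on the special fibre of the Pappas--Rapoport model of a Hilbert modular variety. The usual way to attach a Galois representation to an eigenform is to raise its weight until it lifts to characteristic zero. This runs into a parity obstruction: in characteristic zero one has Galois representations only if the components of $\vec{k}$ are all congruent mod $2$, and in characteristic $p$ no such condition is imposed.

Under a parity hypothesis, the representations were constructed by Emerton, Reduzzi and Xiao~\cite{ERX} and by Goldring and Koskivirta~\cite{GK} for $p$ unramified in $F$, and by Reduzzi and Xiao~\cite{RX} for all $p$. (These papers also treat higher coherent cohomology, which we do not consider.) Diamond and Sasaki removed the hypothesis for unramified $p$ in~\cite{DS1}, using a vanishing theorem from~\cite{DKS} for varieties with bad reduction. They then obtained the general result as Theorem~1 of~\cite{DS2}:

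\begin{ithm}[Diamond--Sasaki]\label{ithm:galois}
Let $f\in M_{\km}(U,E)$ be a non-zero form of any weight and of level $U$ prime to $p$, over a finite field $E$ of characteristic $p$. Let $Q$ be a finite set of primes of $F$ which includes the divisors of $p$ and of the level. If $T_vf=a_vf$ and $S_vf=d_vf$ for all $v\notin Q$, then there is a continuous representation
$$\rho_f:\Gal(\overline{F}/F)\to\GL_2(E),$$
unramified outside $Q$, for which $\rho_f(\Frob_v)$ has characteristic polynomial
$X^2-a_vX+\Nm_{F/\QQ}(v)d_v$ whenever $v\notin Q$.
\end{ithm}

The proof in \cite[\S5.2]{DS2} first deals with non-cuspidal forms by computing the Hecke action on the cusps. A cusp form is multiplied by partial Hasse invariants until an ampleness result gives the vanishing of an $H^1$. It is then twisted, lifted to a possibly non-algebraic form in characteristic zero, transferred to a quaternion algebra, reduced and untwisted. Next it is moved to weight two at the cost of level at $p$; if $[F:\QQ]$ is odd, this takes place on a Shimura curve and requires the analysis of a Hochschild--Serre kernel. Finally the weight two form is lifted and transferred back to $\GL_2$.

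The purpose of this paper is to replace everything before that final step by one explicit map. Let $C$ be a supersingular elliptic curve over $\Fpbar$, and let $B=F\otimes\End(C)$. This is a totally definite quaternion algebra over $F$, split at all primes not dividing $p$.

\begin{ithm}\label{ithm:transfer}
For $f$ as in Theorem~\ref{ithm:galois}, there are an open compact subgroup $K$ of $B_p^\times$ and a non-zero function
$$B^\times\backslash B_\f^\times/KU^p\longrightarrow\Fpbar$$
on which $T_v$ and $S_v$ act by $a_v$ and $d_v$ for all $v\notin Q$.
\end{ithm}

The function sends $g\in\GL_2(\Ap)$ to a fixed Taylor coefficient of the translate $gf$ at the point defined by $A_0=\gd^{-1}\otimes C$, where $\gd$ is the different of $F$. It is automorphic because an element of $B^\times$ which is $p$-adically close to $1$ lifts to a given infinitesimal deformation of $A_0$ and acts trivially on its de Rham cohomology. Such an element acts trivially on every automorphic bundle, so the weight plays no role. Some coefficient gives a non-zero function because the Hecke action is transitive on connected components.

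The idea of producing quaternionic forms by evaluation at supersingular points is due to Serre~\cite{serre}. It was extended to Siegel varieties by Ghitza~\cite{ghitza}, whose use of powers of the ideal of the superspecial locus, in place of Hasse invariants, is the closest precedent for our argument. Further generalizations are due to Reduzzi~\cite{reduzzi} for PEL type and to Terakado and Yu~\cite{TY} for Hodge type at hyperspecial level, the latter building on~\cite{GK}. Howe~\cite{howe} constructs a $p$-adic evaluation map for modular curves. Behind all of these, and behind our map, lies the uniformization of supersingular isogeny classes, as in~\cite{RZ}. The results just listed do not cover Theorem~\ref{ithm:transfer}, since the Shimura datum here is not of Hodge type and $p$ may ramify, and we use none of them. Our observation is that if arbitrary level at $p$ is allowed, then one need not identify the graded pieces of the Taylor expansion, or even the locus on which it is taken. What remains of Serre's method is short, and is unaffected by ramification and parity.

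\subsection{Outline of the paper}
In Section~\ref{sec:HMF} we recall the definition of mod $p$ Hilbert modular forms and rewrite it in terms of their values over Artinian rings. The only global geometric input is the standard description of the set of connected components of the special fibre; compactifications enter only through this known fact.

Section~\ref{sec:ss} contains the proof of Theorem~\ref{ithm:transfer}, which is immediate from Theorem~\ref{thm:transfer}.

In Section~\ref{sec:galois} we deduce Theorem~\ref{ithm:galois} in the precise form given in \cite[Thm.~5.2.1]{DS2} (see Theorem~\ref{thm:galois}). This deduction is standard, and is essentially the final step of the proof in~\cite{DS2}. It uses the Jacquet--Langlands correspondence once, and Galois representations in characteristic zero only in parallel weight two. We do not revisit the other results of~\cite{DS2}, on ordinariness and Serre weights.

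\subsection{Notation and conventions}
We follow the conventions of~\cite{DS2}. Let $d=[F:\QQ]$, let $\CO_F$ be the ring of integers of $F$, and let $\CO_{F,(p),+}^\times$ be the group of totally positive units of $\CO_F\otimes\ZZ_{(p)}$. The subscripts $(p)$, $p$ and $\f$ denote tensor product with $\ZZ_{(p)}$, $\ZZ_p$ and $\widehat{\ZZ}$. The superscript $(p)$ on an adelic object removes its components over $p$. We write $\A_{F,\f}$ for the finite adeles of $F$ and put
$$\Gp=\GL_2(\Ap).$$
A \emph{level} is an open compact subgroup $U$ of $\GL_2(\A_{F,\f})$ containing $\GL_2(\CO_{F,p})$, so that $U=\GL_2(\CO_{F,p})U^p$ with $U^p\subset\Gp$. Suppose that $v\nmid p$ and $\GL_2(\CO_{F,v})\subset U$, and let $\varpi_v$ be a uniformizer at $v$. The operators $T_v$ and $S_v$ act on the $U^p$-invariants of any representation of $\Gp$ by $\sum_i h_i$, where $\coprod_i h_iU^p$ is the double coset of $\mathrm{diag}(\varpi_v,1)$ and $\mathrm{diag}(\varpi_v,\varpi_v)$ respectively. All these operators commute.

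Let $\Sigma$ be the set of embeddings $F\to\Qpbar$. For each homomorphism $\tau:\CO_F\to\Fpbar$, with kernel $\gp$ of ramification index $e_\gp$, we fix an ordering $\sigma_{\tau,1},\ldots,\sigma_{\tau,e_\gp}$ of the elements of $\Sigma$ lifting $\tau$. The finite field $E\subset\Fpbar$ contains the images of all the $\tau$.

We write $G_F=\Gal(\overline{F}/F)$, $\Frob_v$ for a geometric Frobenius element at $v$, and $\chi_{\mathrm{cyc}}$ for the $p$-adic cyclotomic character. Class field theory matches $\Frob_v$ with $\varpi_v$. We fix an isomorphism $\Qpbar\cong\CC$.

\section{Hilbert modular forms in characteristic $p$}\label{sec:HMF}

The definitions in this section are those of \cite[\S3]{DS2}; they are set out in full in \cite[\S\S2.2, 3.2]{theta} and \cite[\S\S2.2--2.3]{KS}.

\subsection{Hilbert modular varieties}\label{ssec:HMV}
A \emph{test object} over a connected locally Noetherian $\Fpbar$-scheme $S$ is a tuple $\uA=(A,\iota,\lambda,\CF^\bullet)$, where
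\begin{itemize}
\item $A/S$ is an abelian scheme of dimension $d$ with an action $\iota$ of $\CO_F$;
\item $\lambda$ is an $\CO_F$-linear quasi-polarization which induces $\gc\gd\otimes_{\CO_F}A\cong A^\vee$ for some fractional ideal $\gc$ prime to $p$;
\item $\CF^\bullet$ consists, for each $\tau$, of an $\CO_F$-stable filtration
$$0=\CF_\tau^{(0)}\subset\CF_\tau^{(1)}\subset\cdots\subset\CF_\tau^{(e_\gp)}=\omega_{A/S,\tau}$$
of the $\tau$-component of the sheaf of invariant differentials, whose graded pieces are line bundles on which $\CO_F$ acts through $\tau$.
\end{itemize}
For $\nu\in\CO_{F,(p),+}^\times$, we put $\nu\uA=(A,\iota,\nu\lambda,\CF^\bullet)$. By a \emph{quasi-isogeny of test objects} $\pi:\uA\to\uA'$ we mean an $\CO_F$-linear prime-to-$p$ quasi-isogeny $A\to A'$ such that $\pi^\vee\lambda'\pi=\lambda$ and $\pi^*\CF'^\bullet=\CF^\bullet$.

Let $T$ be the prime-to-$p$ Tate module of $A$ at a chosen geometric point of $S$. A \emph{frame} is an $\Ap$-linear isomorphism $\eta:(\Ap)^2\to T\otimes\QQ$. It is \emph{integral} if it takes $(\widehat{\CO}_F^{(p)})^2$ onto $\gd T$. The group $\Gp$ acts simply transitively on frames, on the right, by $\eta g=\eta\circ r_{g^{-1}}$, where $r_h$ is right multiplication by $h$ on row vectors.

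For geometric purposes it is enough to use the sufficiently small principal congruence subgroups $U(N)$ with $p\nmid N$, which we call \emph{small levels}; every level contains one. For small $U$, let $\tY_U$ be the $\Fpbar$-scheme which represents test objects equipped with a $\pi_1$-invariant $U^p$-orbit of integral frames. Its quotient by $\CO_{F,(p),+}^\times$ is the geometric special fibre of the Pappas--Rapoport model.

If $g\in\Gp$ and $U'\subset gUg^{-1}$ is small, there is a morphism
$$\trho_g:\tY_{U'}\to\tY_U,\qquad(\uA,\eta)\mapsto(\uA',\pi\circ\eta g),$$
where $\pi:\uA\to\uA'$ is the quasi-isogeny which makes the frame $\pi\circ\eta g$ integral. The pair $(\uA',\pi)$ is unique up to unique isomorphism. We use the following standard facts.
\begin{itemize}
\item[(Y1)] The schemes $\tY_U$ are smooth over $\Fpbar$, and the morphisms $\trho_g$ are \'etale.
\item[(Y2)] There are bijections $c_U:\pi_0(\tY_U)\to(\Ap)^\times/\det(U^p)$ under which $\trho_g$ induces multiplication by $\det(g)$.
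\end{itemize}
For smoothness, see \cite{PR,sasaki} or \cite[\S2]{RX}. The $\trho_g$ are \'etale because prime-to-$p$ isogenies and level structures lift uniquely along nilpotent thickenings. For (Y2), see \cite[\S2.2]{theta}. The description is read off from the complex uniformization, and it holds on the special fibre by Zariski's connectedness theorem, since the integral model is fibrewise dense in a disjoint union of smooth proper schemes (its toroidal compactification; see \cite{rap}, \cite{lan} and \cite[\S2.8]{compact}).

\subsection{Hilbert modular forms}\label{ssec:forms}
For a test object $\uA$ over $S$ and $\sigma=\sigma_{\tau,j}$, we have the line bundles
$$\CL_\sigma=\CF_\tau^{(j)}/\CF_\tau^{(j-1)}\quad\text{and}\quad
\CM_\sigma=\{\,x\in\CH^1_{\dR}(A/S)_\tau\mid\gp x\subset\CF_\tau^{(j-1)}\,\}/\CF_\tau^{(j)}.$$
For $\vec{k},\vec{m}\in\ZZ^\Sigma$, put
$$\CA_{\km}(\uA)=\bigotimes_{\sigma\in\Sigma}\CL_\sigma^{k_\sigma+m_\sigma}\otimes\CM_\sigma^{m_\sigma}.$$
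This does not depend on $\lambda$, and a quasi-isogeny of test objects $\pi:\uA\to\uA'$ induces an isomorphism $\pi^*:\CA_{\km}(\uA')\to\CA_{\km}(\uA)$. The only other feature of the definition we need is that $\CL_\sigma$ and $\CM_\sigma$ are subquotients of $\CH^1_{\dR}(A/S)$.

Taking $\uA$ to be universal gives an $\CO_{F,(p),+}^\times$-equivariant line bundle on $\tY_U$, which descends to the quotient once $U$ is small enough. Hilbert modular forms of weight $(\km)$ are the sections of the descended bundle, which we regard as invariant sections over $\tY_U$. Let $\CM_{\km}(\Fpbar)$ be the direct limit over $U$ of these spaces. The group $\Gp$ acts on it by $gf=\pi^*\trho_g^*f$, with $\pi$ as in the definition of $\trho_g$. For an arbitrary level $U$, one sets
$$M_{\km}(U,\Fpbar)=\CM_{\km}(\Fpbar)^{U^p}.$$
The same definitions over $E$ give $M_{\km}(U,E)$, and extension of scalars embeds this space Hecke-equivariantly in $M_{\km}(U,\Fpbar)$.

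\subsection{Values over Artinian rings}\label{ssec:values}
Let $R$ be an Artinian local $\Fpbar$-algebra with residue field $\Fpbar$. Let $\uA$ be a test object over $R$, let $\eta$ be a frame at the closed point, and let $f\in\CM_{\km}(\Fpbar)$. Since $\pi_1(\Spec R)$ is trivial, an integral $\eta$ defines a compatible system of $R$-points of the $\tY_U$, and pulling back $f$ gives an element
$$f(\uA,\eta)\in\CA_{\km}(\uA).$$
For general $\eta$, we take the quasi-isogeny $\pi:\uA\to\uA'$ making $\pi\circ\eta$ integral and define $f(\uA,\eta)=\pi^*f(\uA',\pi\circ\eta)$.

\begin{lemma}\label{lem:rules}
With this notation, we have:
\begin{enumerate}
\item $f(\uA,\eta)=\psi^*f(\uA',\psi\circ\eta)$ for every quasi-isogeny of test objects $\psi:\uA\to\uA'$;
\item $f(\nu\uA,\eta)=f(\uA,\eta)$ for all $\nu\in\CO_{F,(p),+}^\times$;
\item $(gf)(\uA,\eta)=f(\uA,\eta g)$ for all $g\in\Gp$.
\end{enumerate}
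\end{lemma}
\begin{proof}
If $\pi$ makes $\psi\circ\eta$ integral, then $\pi\psi$ makes $\eta$ integral, with the same target. This proves (1). By (1), we may assume in (2) and (3) that $\eta$ is integral. Then (2) is the invariance of $f$ under $\CO_{F,(p),+}^\times$, and (3) is the definition of $gf$.
\end{proof}

\section{Expansions at a supersingular point}\label{sec:ss}

\subsection{The base point}\label{ssec:point}
Fix a supersingular elliptic curve $C$ over $\Fpbar$, and identify it with its dual. By Deuring's theorem (see \cite[Ch.~42]{voight}), $\End(C)$ is a maximal order in the quaternion algebra over $\QQ$ ramified at $p$ and $\infty$, its standard involution sends an isogeny to its dual, and $\End(C)\otimes\ZZ_\ell=\End(T_\ell C)$ for all $\ell\neq p$. Put
$$\Lambda=\CO_F\otimes\End(C)\quad\text{and}\quad B=\Lambda\otimes\QQ.$$
Thus $B$ is a totally definite quaternion algebra over $F$. We write $\beta\mapsto\overline{\beta}$ for its standard involution and $\det(\beta)=\overline{\beta}\beta$ for the reduced norm.

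Let $A_0=\gd^{-1}\otimes_\ZZ C\cong C^d$. It has an action of $\Lambda$, and in particular an action $\iota_0$ of $\CO_F$. The trace form of $F$ identifies $A_0^\vee$ with $\CO_F\otimes C=\gd\otimes_{\CO_F}A_0$. Since the trace form is positive definite, the resulting quasi-isogeny $\lambda_0:A_0\to A_0^\vee$ is a quasi-polarization, of the required kind with $\gc=\CO_F$. Its Rosati involution sends $a\otimes b\in\Lambda$ to $a\otimes\overline{b}$, so
\begin{equation}\label{eqn:rosati}
\beta^\vee\lambda_0\beta=\det(\beta)\lambda_0\quad\text{for all $\beta\in B$.}
\end{equation}
The module $\omega_{A_0}=\CO_F\otimes\omega_C$ is free of rank one over $\CO_F\otimes\Fpbar$. Its $\tau$-component is therefore isomorphic to $\Fpbar[u]/(u^{e_\gp})$, with $u$ a uniformizer at $\gp$, and we filter it by the powers of $u$. This completes the definition of a test object $\uA_0$ over $\Fpbar$. A basis of the prime-to-$p$ Tate module of $C$ gives an integral frame $\eta_0$ for it.

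The ring $B_\f^{(p)}$ is the full ring of $\Ap$-linear endomorphisms of the rational prime-to-$p$ Tate module of $A_0$. We may thus define a bijection $j:B_\f^{(p)}\to M_2(\Ap)$ by $\overline{\beta}\circ\eta_0=\eta_0\circ r_{j(\beta)}$. It is an isomorphism of algebras, because $\beta\mapsto\overline{\beta}$ and $h\mapsto r_h$ both reverse products. We use $j$ to identify $(B_\f^{(p)})^\times$ with $\Gp$, so that
\begin{equation}\label{eqn:frames}
\eta_0(\gamma g)=\overline{\gamma}^{-1}\circ(\eta_0g)\quad\text{for all $\gamma\in B^\times$, $g\in\Gp$.}
\end{equation}

\subsection{Totally definite quaternionic forms}\label{ssec:quat}
For $n\ge0$, let
$$K_n=1+p^{n+1}\Lambda_p\quad\text{and}\quad\Gamma_n=B^\times\cap K_n=1+p^{n+1}\Lambda_{(p)}.$$
Then $K_n$ is an open compact subgroup of $B_p^\times$, and $\Gamma_n$ is a subgroup of $B^\times$ stable under the standard involution. As $B$ is totally definite, we have $\det(\Gamma_n)\subset\CO_{F,(p),+}^\times$. Since $B$ is dense in $B_p$, we have $B_p^\times=B^\times K_n$, so for every level $U$,
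\begin{equation}\label{eqn:cosets}
B^\times\backslash B_\f^\times/K_nU^p=\Gamma_n\backslash\Gp/U^p.
\end{equation}
This set is finite, by the finiteness of class numbers. For a commutative ring $L$, we let $M^B(K_nU^p,L)$ be the module of $L$-valued functions on it; these are the forms of parallel weight two. The operators $T_v$ and $S_v$ act on this module through right translation by $\Gp$.

\subsection{Lifting endomorphisms}\label{ssec:lift}
For each small level $U$, the pair $(\uA_0,\eta_0)$ defines a point $y_U\in\tY_U(\Fpbar)$. Let $\gm$ be the maximal ideal of its local ring, put
$$R_n=\CO_{\tY_U,y_U}/\gm^{p^n},$$
and let $\uA_n=(A_n,\iota_n,\lambda_n,\CF_n^\bullet)$ be the restriction of the universal test object to $R_n$. By (Y1), applied to $\trho_1$, these are independent of $U$. The closed fibre of $\uA_n$ is $\uA_0$, so $\eta_0$ is an integral frame for $\uA_n$.

The following is a form of Drinfeld's rigidity lemma \cite[Lemma~1.1.3]{katz}. In characteristic $p$ it has a direct proof.

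\begin{lemma}\label{lem:lift}
Every $\gamma\in\Gamma_n$ lifts to a quasi-isogeny of test objects $\det(\gamma)\uA_n\to\uA_n$ which induces the identity on $\CA_{\km}(\uA_n)$ for all $\vec{k},\vec{m}\in\ZZ^\Sigma$.
\end{lemma}
\begin{proof}
A homomorphism of abelian schemes over $R_n$ is determined by its closed fibre \cite[Cor.~6.2]{GIT}. In particular $\End(A_n)\subset\End(A_0)$.

Let $q=p^n$. The $q$-th power map on $R_n$ factors through the residue field, so the Frobenius twist $A_n^{(q)}$ is the constant abelian scheme $A_0^{(q)}\times_{\Fpbar}R_n$. For $\beta\in\Lambda$ we can therefore form the composite
$$A_n\xrightarrow{\ \mathrm{Fr}^n\ }A_n^{(q)}\xrightarrow{\ \beta^{(q)}\times1\ }A_n^{(q)}\xrightarrow{\ \mathrm{Ver}^n\ }A_n,$$
where $\mathrm{Fr}^n$ and $\mathrm{Ver}^n$ are the iterated relative Frobenius and Verschiebung. Its closed fibre is $\mathrm{Ver}^n\circ\mathrm{Fr}^n\circ\beta=p^n\beta$. Hence $p^n\Lambda\subset\End(A_n)$.

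It follows that $\gamma$ and $\gamma^{-1}$ both lie in $1+p\End(A_n)_{(p)}$. So $\gamma$ is a prime-to-$p$ quasi-isogeny of $A_n$. It acts as the identity on $\CH^1_{\dR}(A_n/R_n)$, because the action of endomorphisms on this module is additive and $pR_n=0$. It therefore preserves $\CF_n^\bullet$ and acts as the identity on each $\CL_\sigma$ and $\CM_\sigma$. Finally, $\gamma$ is $\CO_F$-linear and satisfies $\gamma^\vee\lambda_n\gamma=\det(\gamma)\lambda_n$, since both assertions hold on the closed fibre, the second by~\eqref{eqn:rosati}.
\end{proof}

\subsection{Transfer to weight two}\label{ssec:transfer}
For $f\in\CM_{\km}(\Fpbar)$ and $n\ge0$, define
$$\Phi_n(f):\Gp\longrightarrow\CA_{\km}(\uA_n),\qquad g\longmapsto f(\uA_n,\eta_0g).$$
By Lemma~\ref{lem:rules}(3), we have $\Phi_n(f)(g)=(gf)(\uA_n,\eta_0)$. This is the germ of $gf$ at the base point, taken modulo $\gm^{p^n}$.

\begin{proposition}\label{prop:Phi}
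The $\Fpbar$-linear maps $\Phi_n$ have the following properties:
\begin{enumerate}
\item $\Phi_n(hf)(g)=\Phi_n(f)(gh)$ for all $g,h\in\Gp$;
\item $\Phi_n(f)(\gamma g)=\Phi_n(f)(g)$ for all $\gamma\in\Gamma_n$ and $g\in\Gp$;
\item if $f\neq0$, then $\Phi_n(f)\neq0$ for all sufficiently large $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Both sides equal $(ghf)(\uA_n,\eta_0)$.

(2) Put $\delta=\overline{\gamma}^{-1}\in\Gamma_n$ and $\eta=\eta_0g$. By Lemma~\ref{lem:lift}, followed by parts (1) and (2) of Lemma~\ref{lem:rules}, we have
$$f(\uA_n,\delta\circ\eta)=\delta^*f(\uA_n,\delta\circ\eta)=f(\det(\delta)\uA_n,\eta)=f(\uA_n,\eta).$$
The left-hand side is $\Phi_n(f)(\gamma g)$ by~\eqref{eqn:frames}.

(3) View $f$ as a section over $\tY_U$ for some small $U$, and let $Z$ be a connected component on which it is not zero. Choose $g\in\Gp$ such that $\det(g)c_U(y_U)=c_U(Z)$, and a small level $U'\subset U\cap gUg^{-1}$. By (Y2), the point $z=\trho_g(y_{U'})$ lies on $Z$. Being smooth and connected, $Z$ is integral, so the germ of $f$ at $z$ is non-zero. Since $\trho_g$ is \'etale, it is faithfully flat on local rings, so the germ of $gf$ at $y_{U'}$ is non-zero. By Krull's Intersection Theorem, it is non-zero modulo $\gm^{p^n}$ for all large $n$; that is, $\Phi_n(f)(g)\neq0$.
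\end{proof}

\begin{theorem}\label{thm:transfer}
Let $U$ be any level, let $\vec{k},\vec{m}\in\ZZ^\Sigma$, and let $f$ be a non-zero element of $M_{\km}(U,\Fpbar)$. Then for some $n$ there is a linear map
$$\Phi:M_{\km}(U,\Fpbar)\longrightarrow M^B(K_nU^p,\Fpbar)$$
such that $\Phi(f)\neq0$ and $\Phi$ commutes with $T_v$ and $S_v$ for all $v\nmid p$ with $\GL_2(\CO_{F,v})\subset U$.
\end{theorem}
\begin{proof}
By part (3) of the proposition, there are an integer $n$ and an $\Fpbar$-linear functional $t$ on $\CA_{\km}(\uA_n)$ such that $t\circ\Phi_n(f)\neq0$. By parts (1) and (2), the map $f'\mapsto t\circ\Phi_n(f')$ is $\Gp$-equivariant from $\CM_{\km}(\Fpbar)$ to the space of functions $\Gamma_n\backslash\Gp\to\Fpbar$. Now take $U^p$-invariants and use~\eqref{eqn:cosets}.
\end{proof}

\begin{remark}
The parity obstruction in characteristic zero comes from the units $\mu\in\CO_F^\times\cap U$, which act on the automorphic bundle by $\prod_\sigma\sigma(\mu)^{k_\sigma+2m_\sigma}$. Here it is absorbed by the level at $p$: a unit in $\Gamma_n$ is congruent to $1$ mod $p$, so this factor is trivial in $\Fpbar$ for every weight.
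\end{remark}

\section{Associated Galois representations}\label{sec:galois}

\subsection{Parallel weight two in characteristic zero}
We recall two classical results. The first is the Jacquet--Langlands correspondence~\cite[\S14]{JL}. The second is contained in the work of Carayol~\cite{carayol} and Taylor~\cite{taylor}; the versions for arithmetic and geometric Frobenius are exchanged by duality.

\begin{theorem}\label{thm:classical}
\leavevmode
\begin{enumerate}
\item Let $\Pi$ be an infinite-dimensional automorphic representation of $(B\otimes_F\A_F)^\times$ whose archimedean components are trivial. Then there is a cuspidal automorphic representation $\pi$ of $\GL_2(\A_F)$ whose archimedean components are the weight two discrete series with trivial central character, and such that $\pi_v\cong\Pi_v$ wherever $B$ is split.
\item For such a $\pi$ there is a continuous $\rho_\pi:G_F\to\GL_2(\Qpbar)$ with the following property. If $v\nmid p$ and $\pi_v$ is unramified, with $T_v$ and $S_v$ acting on its spherical vector by $\widetilde{a}_v$ and $\widetilde{d}_v$, then $\rho_\pi$ is unramified at $v$ and $\rho_\pi(\Frob_v)$ has characteristic polynomial $X^2-\widetilde{a}_vX+\Nm_{F/\QQ}(v)\widetilde{d}_v$.
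\end{enumerate}
\end{theorem}

From now on, $U$ is an arbitrary level, and $Q$ is a finite set of primes of $F$ such that $v\nmid p$ and $\GL_2(\CO_{F,v})\subset U$ for all $v\notin Q$.

\begin{corollary}\label{cor:classical}
Let $\widetilde{\varphi}\in M^B(K_nU^p,\Qpbar)$ be non-zero, with $T_v\widetilde{\varphi}=\widetilde{a}_v\widetilde{\varphi}$ and $S_v\widetilde{\varphi}=\widetilde{d}_v\widetilde{\varphi}$ for all $v\notin Q$. Then there is a continuous $r:G_F\to\GL_2(\Qpbar)$, unramified outside $Q$, such that $r(\Frob_v)$ has characteristic polynomial $X^2-\widetilde{a}_vX+\Nm_{F/\QQ}(v)\widetilde{d}_v$ for all $v\notin Q$.
\end{corollary}
\begin{proof}
The space $M^B(K_nU^p,\CC)$ is a direct sum of spaces $\Pi_\f^{K_nU^p}$, for automorphic representations $\Pi$ with trivial archimedean components. The given eigenvalues occur in one of the summands. If that $\Pi$ is infinite-dimensional, we apply Theorem~\ref{thm:classical}. Otherwise $\Pi=\psi\circ\det$ for a finite order Hecke character $\psi$ unramified outside $Q$. In this case $\widetilde{a}_v=(1+\Nm_{F/\QQ}(v))\psi(\varpi_v)$ and $\widetilde{d}_v=\psi(\varpi_v)^2$, and we take $r=\psi\oplus\psi\chi_{\mathrm{cyc}}^{-1}$.
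\end{proof}

\subsection{Arbitrary weight in characteristic $p$}
We also need two elementary lemmas of Deligne and Serre \cite[Lemmes~6.11, 6.13]{DelSer}.
\begin{itemize}
\item[(L1)] Suppose that a commuting family of operators acts on a finite free module $M$ over a discrete valuation ring. Then every system of eigenvalues in the reduction of $M$ lifts to one occurring in $M$, after a finite extension of the fraction field.
\item[(L2)] A semisimple representation of a group over a finite field can be realized over any subfield containing the coefficients of all its characteristic polynomials.
\end{itemize}

\begin{theorem}\label{thm:galois}
Let $U$ and $Q$ be as above, and let $\vec{k},\vec{m}\in\ZZ^\Sigma$. Let $f\in M_{\km}(U,E)$ be non-zero, with $T_vf=a_vf$ and $S_vf=d_vf$ for all $v\notin Q$. Then there is a continuous semisimple representation
$$\rho_f:G_F\to\GL_2(E),$$
unramified outside $Q$, such that $\rho_f(\Frob_v)$ has characteristic polynomial
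$$X^2-a_vX+\Nm_{F/\QQ}(v)d_v$$
for all $v\notin Q$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:transfer} gives a non-zero $\varphi=\Phi(f)\in M^B(K_nU^p,\Fpbar)$ with the same eigenvalues as $f$. As a function on the finite set~\eqref{eqn:cosets}, it takes values in a finite extension $E'$ of $E$. So $\varphi$ lies in the reduction of the finite free module $M^B(K_nU^p,W(E'))$ over the Witt vectors of $E'$. By (L1), there is an eigenform $\widetilde{\varphi}\in M^B(K_nU^p,\Qpbar)$ whose eigenvalues $\widetilde{a}_v,\widetilde{d}_v\in\Zpbar$ lift $a_v,d_v$ for all $v\notin Q$.

Let $r$ be the representation given by Corollary~\ref{cor:classical}. Since $G_F$ is compact, $r$ is defined over a finite extension of $\QQ_p$ and preserves a lattice. Let $\rho_f$ be the semisimplification of its reduction. It is continuous with finite image, is unramified outside $Q$, and has the required characteristic polynomials at all $v\notin Q$. By the Chebotarev Density Theorem, every element of its image has characteristic polynomial in $E[X]$. Hence it can be realized over $E$, by (L2).
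\end{proof}

\begin{thebibliography}{MFK94}

\bibitem[Car86]{carayol}
H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{19} (1986), 409--468.

\bibitem[DeS74]{DelSer}
P.~Deligne and J.-P.~Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{7} (1974), 507--530.

\bibitem[Dia21]{KS}
F.~Diamond, \emph{Kodaira--Spencer isomorphisms and degeneracy maps on Iwahori-level Hilbert modular varieties: the saving trace}, arXiv:2111.10160.

\bibitem[Dia22]{compact}
F.~Diamond, \emph{Compactifications of Iwahori-level Hilbert modular varieties}, arXiv:2211.06922.

\bibitem[Dia23]{theta}
F.~Diamond, \emph{Geometric weight-shifting operators on Hilbert modular forms in characteristic $p$}, J. Inst. Math. Jussieu \textbf{22} (2023); arXiv:2011.14128.

\bibitem[DKS23]{DKS}
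F.~Diamond, P.~Kassaei and S.~Sasaki, \emph{A mod $p$ Jacquet--Langlands relation and Serre filtration via the geometry of Hilbert modular varieties: splicing and dicing}, Ast\'erisque \textbf{439} (2023).

\bibitem[DS23]{DS1}
F.~Diamond and S.~Sasaki, \emph{A Serre weight conjecture for geometric Hilbert modular forms in characteristic $p$}, J. Eur. Math. Soc. \textbf{25} (2023), 3453--3536.

\bibitem[DS25]{DS2}
F.~Diamond and S.~Sasaki, \emph{On Galois representations associated to mod $p$ Hilbert modular forms}, arXiv:2512.02570.

\bibitem[ERX17]{ERX}
M.~Emerton, D.~Reduzzi and L.~Xiao, \emph{Galois representations and torsion in the coherent cohomology of Hilbert modular varieties}, J. Reine Angew. Math. \textbf{726} (2017), 93--127.

\bibitem[Ghi04]{ghitza}
A.~Ghitza, \emph{Hecke eigenvalues of Siegel modular forms (mod $p$) and of algebraic modular forms}, J. Number Theory \textbf{106} (2004), 345--384.

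\bibitem[GK19]{GK}
W.~Goldring and J.-S.~Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. \textbf{217} (2019), 887--984.

\bibitem[How22]{howe}
S.~Howe, \emph{The spectral $p$-adic Jacquet--Langlands correspondence and a question of Serre}, Compos. Math. \textbf{158} (2022); arXiv:1806.06807.

\bibitem[JL70]{JL}
H.~Jacquet and R.~P.~Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. \textbf{114}, Springer, 1970.

\bibitem[Kat81]{katz}
N.~Katz, \emph{Serre--Tate local moduli}, in Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981, 138--202.

\bibitem[Lan18]{lan}
K.-W.~Lan, \emph{Compactifications of splitting models of PEL-type Shimura varieties}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2463--2515.

\bibitem[MFK94]{GIT}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

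\bibitem[PR05]{PR}
G.~Pappas and M.~Rapoport, \emph{Local models in the ramified case. II. Splitting models}, Duke Math. J. \textbf{127} (2005), 193--250.

\bibitem[Rap78]{rap}
M.~Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compositio Math. \textbf{36} (1978), 255--335.

\bibitem[RZ96]{RZ}
M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. \textbf{141}, Princeton Univ. Press, 1996.

\bibitem[Red11]{reduzzi}
D.~Reduzzi, \emph{Hecke eigensystems for (mod $p$) modular forms of PEL-type and algebraic modular forms}, arXiv:1101.3143.

\bibitem[RX17]{RX}
D.~Reduzzi and L.~Xiao, \emph{Partial Hasse invariants on splitting models of Hilbert modular varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017), 579--607.

\bibitem[Sas19]{sasaki}
S.~Sasaki, \emph{Integral models of Hilbert modular varieties in the ramified case, deformations of modular Galois representations, and weight one forms}, Invent. Math. \textbf{215} (2019), 171--264.

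\bibitem[Ser96]{serre}
J.-P.~Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. \textbf{95} (1996), 281--299.

\bibitem[Tay89]{taylor}
R.~Taylor, \emph{On Galois representations associated to Hilbert modular forms}, Invent. Math. \textbf{98} (1989), 265--280.

\bibitem[TY22]{TY}
Y.~Terakado and C.-F.~Yu, \emph{Hecke eigensystems of automorphic forms (mod $p$) of Hodge type and algebraic modular forms}, Math. Ann. \textbf{382} (2022); arXiv:2006.14342.

\bibitem[Voi21]{voight}
J.~Voight, \emph{Quaternion algebras}, Grad. Texts in Math. \textbf{288}, Springer, 2021.

\end{thebibliography}

\end{document}
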